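\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kbar}{\overline{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\ord}{ord}

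\title{The Equality Case of the Ru--Vojta Inequality\\ and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study when the constant $1$ in the approximation inequalities of Ru--Vojta and Huang--Levin--Xiao is best possible. On a nonsingular polarized variety of any dimension with no action of $\Gm$, we prove that it can be lowered by an amount depending only on the polarized variety, at the cost of a multiple of the left-hand side of Vojta's inequality. Granting Vojta's inequality, of which a proof has recently been posted, it follows that on a nonsingular polarized variety with dense rational points the constant is optimal exactly when $\Gm$ acts. It also follows that in the borderline case of the Ru--Vojta criterion for an ample divisor, the only complement with dense integral points is the torus. We prove the analogue of the main inequality for holomorphic curves as well.
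\end{abstract}

\section{Introduction}

Much of what is known about approximation to subvarieties by rational points comes from the following theorem of Schmidt and Schlickewei \cite{Schl77}.

\begin{theorem}[Subspace Theorem]\label{subspace}
Fix a number field $K$, a finite set $S$ of its places, and $\varepsilon>0$. Suppose that each $v\in S$ is assigned $n+1$ linearly independent hyperplanes $H_{0,v},\dots,H_{n,v}$ of $\bP^n_K$. Then the points $P\in\bP^n(K)$ violating
\[
\sum_{v\in S}\sum_{i=0}^n\lambda_{H_{i,v},v}(P)\le(n+1+\varepsilon)h(P)
\]
lie on finitely many hyperplanes.
\end{theorem}

We write $\lambda_{Y,v}$ for the local height of a closed subscheme $Y$, and $m_{Y,S}=\sum_{v\in S}\lambda_{Y,v}$. Nonlinear versions of Theorem \ref{subspace} were found by Faltings and W\"ustholz \cite{FW94}, Corvaja and Zannier \cite{CZ04}, Evertse and Ferretti \cite{EF08}, and Autissier \cite{Aut11}. The current formulations use the constant
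\[
\beta(A,Y)=\lim_{m\to\infty}\frac{\sum_{p\ge1}h^0(X,\cO(mA)\otimes\cI_Y^p)}{m\,h^0(X,mA)}
\]
of a big divisor $A$ and a nonempty closed subscheme $Y\ne X$. Below, an inequality holds \emph{generically} if it holds for all $P\in X(K)$ outside a proper Zariski-closed subset.

\begin{theorem}[Ru--Vojta \cite{RV20}]\label{RV}
If $A$ is a big Cartier divisor on a projective variety $X$ over $K$, and $D_1,\dots,D_q$ are nonzero effective Cartier divisors that intersect properly, then generically
\[
\sum_{i=1}^q\beta(A,D_i)\,m_{D_i,S}(P)\le(1+\varepsilon)h_A(P).
\]
\end{theorem}

Huang, Levin, and Xiao obtained a stronger inequality on surfaces. Call $D\supset Y$ a \emph{regular chain} if $D$ is an effective Cartier divisor and $Y$ is cut out, near each of its points, by a regular sequence that starts with an equation of $D$.

\begin{theorem}[Huang--Levin--Xiao \cite{HLX24}]\label{HLX}
If $X$ is a surface and $D_v\supset Y_v$ is a regular chain with $\dim Y_v=0$ for each $v\in S$, then generically
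\[
\sum_{v\in S}\Bigl(\beta(A,D_v)\lambda_{D_v,v}(P)+\bigl(\beta(A,Y_v)-\beta(A,D_v)\bigr)\lambda_{Y_v,v}(P)\Bigr)\le(1+\varepsilon)h_A(P).
\]
\end{theorem}

Wang and Xiao \cite{WX25} have extended this to higher dimension.

The two theorems have a common shape. The constant $\beta(A,\nu)$ makes sense for a valuation $\nu$ on $X$. We call a formal real combination $\Lambda=\sum c_kY_k$ of closed subschemes \emph{subordinate to $A$} if
\[
\nu(\Lambda):=\sum c_k\nu(Y_k)\le\beta(A,\nu)\qquad\text{for all }\nu
\]
(see Section \ref{sec:val}), and we put $\lambda_{\Lambda,v}=\sum c_k\lambda_{Y_k,v}$. The combinations in Theorems \ref{RV} and \ref{HLX} are subordinate (Lemma \ref{examples}). For any subordinate $\Lambda_v$, the Subspace Theorem gives, generically,
\begin{equation}\label{general}
\sum_{v\in S}\lambda_{\Lambda_v,v}(P)\le(1+\varepsilon)h_A(P).
\end{equation}

Whether the constant $1$ can be lowered is the decisive question in the applications of \cite{HLX24}. Integral points off three numerically parallel curves give equality in \eqref{general}, so any improvement makes them degenerate. An improvement is found there when the curves have a suitable common point, and the normal crossings case is left open. On the other hand, $S$-unit points of $\bP^n$ show that sometimes no improvement exists. Our aim is to determine the varieties on which \eqref{general} is sharp.

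The answer involves Vojta's inequality \cite{Voj87}, which we use in the following form.
\begin{quote}
\textbf{(V)} \emph{Let $X'$ be a nonsingular projective variety over a number field $K$, let $E$ be a simple normal crossings divisor and $A$ a big divisor on $X'$, let $S$ be a finite set of places, and let $\varepsilon>0$. Then $h_{K_{X'}}(P)+m_{E,S}(P)\le\varepsilon h_A(P)$ generically.}
\end{quote}
A proof was announced by Alp\"oge on December 7, 2026, and (V) is contained in Theorem A of OpenAI's preprint \cite{OAI26}. We have not checked that proof, and we indicate each use of (V). The main theorem does not use it. It concerns nonsingular projective varieties $X$ with a divisor $A$ such that, over the algebraic closure,
\begin{quote}
\textbf{(H)} \emph{either $A$ is ample and $X$ has no nontrivial action of $\Gm$, or $A$ is big and $X$ is not birational to a product $X_0\times\bP^1$.}
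\end{quote}
A \emph{model} $(X',E)$ is a birational modification of $X$ with a simple normal crossings divisor, as in Section \ref{sec:val}. It \emph{resolves} $\Lambda$ if each subscheme occurring in $\Lambda$ pulls back to a divisor supported on $E$.

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a nonsingular projective variety over a number field $K$, and let $A$ be a divisor satisfying {\rm(H)}. There are constants $\delta,c>0$, depending only on $(X_{\kbar},A)$, with the following property. Let $S$ be a finite set of places of $K$, let $\Lambda_v$ be subordinate to $A$ for each $v\in S$, and let $(X',E)$ be a model over $K$ that resolves every $\Lambda_v$. Then generically
\begin{equation}\label{mainineq}
\sum_{v\in S}\lambda_{\Lambda_v,v}(P)\le(1-\delta)h_A(P)+c\bigl(h_{K_{X'}}(P)+m_{E,S}(P)\bigr).
\end{equation}
\end{theorem}

By (V) the last term is negligible. For ample $A$ the hypothesis (H) then turns out to be necessary as well as sufficient.

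\begin{theorem}\label{iff}
Assume {\rm(V)}. Let $A$ be an ample divisor on a nonsingular projective variety $X$ over $K$, and suppose that $X(K)$ is Zariski dense. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $X_{\kbar}$ has no nontrivial action of $\Gm$.
\item There is a single $\delta>0$ such that \eqref{general} holds generically with $1-\delta$ in place of $1+\varepsilon$, over every finite extension of $K$, for every $S$ and all subordinate $\Lambda_v$.
\item For each finite extension of $K$, each $S$, and each choice of the form $\Lambda_v=\beta(A,Y_v)Y_v$, inequality \eqref{general} holds generically with some constant smaller than $1$.
\end{enumerate}
\end{theorem}

This cannot be obtained by comparing the coefficients in (V) and \eqref{general}. When $A=-K_X$, such a comparison requires log discrepancies to exceed beta constants by a fixed factor. That condition is uniform K-stability \cite{BJ20}, and it fails on some Fano manifolds without vector fields \cite{Tia97}. For earlier links between K-stability and Diophantine approximation, see Grieve \cite{Gri20} and He and Ru \cite{HR22}.

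Our second application is to integral points. Let $D=D_1+\dots+D_q$ be ample, with the $D_i$ intersecting properly. Theorem \ref{RV} shows that integral points on $X\setminus D$ are degenerate if every $\beta(D,D_i)>1$. We treat the case in which equality is allowed.

\begin{theorem}\label{torus}
Assume {\rm(V)}. Let $D$ be an ample effective divisor on a nonsingular projective variety $X$ of dimension $n$ over $K$. Suppose that $D$ is subordinate to itself, as happens when $D=\sum D_i$ with the $D_i$ intersecting properly and every $\beta(D,D_i)\ge1$. Then there is a Zariski-dense set of $(D,S)$-integral points, over some finite extension of $K$ and for some $S$, if and only if $(X\setminus D)_{\kbar}\cong\Gm^n$.
\end{theorem}

The three-curve problem with normal crossings already follows directly from (V). Theorem \ref{torus} assumes nothing about the singularities of $D$, the numerical classes of its components, or the existence of units on $X\setminus D$.

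The proof of the Main Theorem also works in Nevanlinna theory.

\begin{theorem}\label{analytic}
Let $(X,A)$ be a complex pair satisfying {\rm(H)}. There are $\delta,c>0$, depending only on $(X,A)$, with the following property. If $\Lambda_1,\dots,\Lambda_q$ are subordinate to $A$ and are resolved by a model $(X',E)$, and if $f\colon\bC\to X'$ is holomorphic with Zariski-dense image, then
\[
\int_0^{2\pi}\max_k\lambda_{\Lambda_k}\bigl(f(re^{i\theta})\bigr)\frac{d\theta}{2\pi}\le(1-\delta)T_{f,A}(r)+c\bigl(T_{f,K_{X'}}(r)+m_f(r,E)\bigr)
\]
for all $r$ outside a set of finite measure.
\end{theorem}

On surfaces the last term is negligible by the Second Main Theorem of the recent preprint \cite{SMT26}. In higher dimension this is Griffiths' conjecture, which we do not prove.

The method is as follows. A sequence of points gives finitely many valuations, hence several filtrations on each space of sections. Near-equality in \eqref{general} says that $H^0(X,mA)$ is nearly semistable as $m\to\infty$, which is too weak to have geometric consequences. Nadel vanishing on $X\times\bP^1$ transfers this information to one fixed space $H^0(X,K_X+NA)$, and the loss is bounded by the left-hand side of (V). Semistability of that space then produces a torus action. The language of slopes and the Wronskian argument of Lemma \ref{poly} come from \cite{FW94}. The transfer is a form of the semipositivity of adjoint direct images; multiplier ideals are applied to filtrations in a related way by Fujita \cite{Fuj18}. The last step is a quantitative form of the splitting of filtrations in Tannakian categories \cite{Saa72}, and it parallels the use of flat direct images by Cao \cite{Cao19}.

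Section \ref{sec:back} fixes notation and passes from points to valuations. Section \ref{sec:beta} contains the estimates for beta constants and slopes. Theorems \ref{main} and \ref{analytic} are proved in Section \ref{sec:main}, and Theorems \ref{iff} and \ref{torus} in Section \ref{sec:app}.

\section{Background}\label{sec:back}

Varieties are geometrically integral. Unless stated otherwise, $X$ is nonsingular and projective of dimension $n\ge1$, and $A$ is a big divisor on $X$. Geometric statements are made over an algebraically closed field $\Bbbk$ of characteristic $0$, which will be $\kbar$ or $\bC$.

\subsection{Heights and Valuations}\label{sec:val}

We use Silverman's local heights \cite{Sil87}, normalized so that for a divisor their sum over all places is the absolute height. Replacing $K$ by a finite extension, and $S$ by the places above it, does not change the sums in Section 1. For a nonzero section $s$ of a line bundle, $\lambda_{s,v}$ is the local height of its divisor.

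A \emph{model} of $X$ is a birational morphism $\pi\colon X'\to X$ from a nonsingular projective variety, together with a simple normal crossings divisor $E=E_1+\dots+E_\ell$ containing the exceptional locus, such that each nonempty $E_J=\bigcap_{k\in J}E_k$ is geometrically irreducible. Any finite collection of subschemes is resolved by a model over some finite extension of $K$: take a log resolution and blow up its strata.

Let $\Sigma\subset\bR_{\ge0}^\ell$ be the set of vectors whose support $J$ satisfies $E_J\neq\emptyset$. For $t\in\Sigma$, let $\nu_t$ be the monomial valuation at the generic point of $E_J$ with $\nu_t(E_k)=t_k$. By a \emph{valuation} we always mean one of this form on some model. Its log discrepancy is
\begin{equation}\label{logdisc}
a(\nu_t)=\nu_t(E)+\nu_t(K_{X'/X}).
\end{equation}
Valuations are evaluated on sections and on closed subschemes through local equations at their centers.

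\begin{lemma}\label{local}
Let $t\in\Sigma$ and let $s$ be a nonzero section of a line bundle on $X$. There is a finite set of vectors $b\in\mathbb Z_{\ge0}^\ell$, each with $b\cdot t\ge\nu_t(s)$, such that at any given place
\[
\lambda_s\ge\min_b\sum_kb_k\lambda_{E_k}+O(1).
\]
\end{lemma}

\begin{proof}
We may assume $t\ne0$. Let $J$ be its support, and let $\cI$ be the sum of the ideals $\cO(-\sum_{k\in J}b_kE_k)$ with $b\cdot t\ge\nu_t(s)$; finitely many $b$ suffice. The sheaf $\cO_{X'}/\cI$ is a successive extension of line bundles on the irreducible variety $E_J$. The section $\pi^*s$ lies in $\cI$ at the generic point of $E_J$, and hence everywhere.
\end{proof}

\subsection{Filtrations and Slopes}

We describe a filtration on a finite-dimensional vector space $V$ by a function $\nu\colon V\to\bR\cup\{\infty\}$ for which there is an \emph{adapted} basis $e_1,\dots,e_r$, meaning that the $\nu(e_k)$ are finite and $\nu(\sum c_ke_k)=\min\{\nu(e_k):c_k\ne0\}$. Set
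\[
\wt_\nu V=\sum_k\nu(e_k),\qquad \width_\nu V=\max_k\nu(e_k)-\min_k\nu(e_k).
\]
Subspaces, quotients, duals, and tensor products inherit filtrations. The weight is additive in exact sequences, and the weight of a subspace is the value of $\nu$ on its Pl\"ucker vector. A grading $V=\bigoplus_{y\in\bR}V_y$ \emph{induces} the filtration given by the lowest degree of a nonzero component.

A valuation filters each $H^0(X,mA)$, and we put
\[
\beta(A,\nu)=\lim_{m\to\infty}\frac{\wt_\nu H^0(X,mA)}{m\,h^0(X,mA)}.
\]
The limit exists; it is the invariant $S(\nu)$ of \cite{BJ20}.

If $V\neq0$ carries a finite family of filtrations $(\nu_i)_{i\in I}$, its \emph{slope} is
\[
\mu(V)=\frac{1}{\dim V}\sum_{i\in I}\wt_{\nu_i}V.
\]
Let $\mu_{\max}(V)$ be the largest slope of a nonzero subspace and $\mu_{\min}(V)=-\mu_{\max}(V^*)$ the smallest slope of a nonzero quotient. We use the Harder--Narasimhan filtration, and the tensor product theorem \cite[Theorem 4.1]{FW94}, \cite{Tot94}:
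\begin{equation}\label{tensor}
\mu_{\max}(V\otimes V')=\mu_{\max}(V)+\mu_{\max}(V').
\end{equation}

\subsection{Multiplier Ideals}

We need the following facts from \cite[Chapter 9]{Laz04} about the multiplier ideal $\cJ(\Delta)$ on a nonsingular projective variety $W$. Here $\Delta$ is a nonnegative rational combination of effective divisors and linear systems.
\begin{enumerate}[(M1)]
\item If $M$ is a divisor and $M-\Delta$ is ample, then $H^i(W,\cO(K_W+M)\otimes\cJ(\Delta))=0$ for $i>0$ (Nadel vanishing).
\item If $\Delta$ has multiplicity less than $1$ at every point, then $\cJ(\Delta)=\cO_W$.
\item Multiplier ideals are local and commute with smooth pullback.
\item For every valuation $\nu$ on $W$, we have $\nu(\cJ(\Delta))\ge\nu(\Delta)-a(\nu)$.
\end{enumerate}
For divisorial $\nu$, (M4) is part of the definition. The general case follows by approximating the weights $t_k$ by rational numbers.

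\subsection{Limits of Points}

\begin{definition}
An \emph{admissible pair} on $X$ is a finite family $(\nu_i)_{i\in I}$ of valuations together with a homomorphism $h\colon\Pic X\to\bR$ such that
\[
\mu_{\max}\bigl(H^0(X,M)\bigr)\le h(M)\qquad\text{whenever }H^0(X,M)\ne0.
\]
To such a pair we attach the numbers
\[
\sigma=h(A)-\sum_i\beta(A,\nu_i),\qquad\kappa=h(K_X)+\sum_ia(\nu_i).
\]
\end{definition}

The definition shows that $\sigma\ge0$ and that $h\ge0$ on effective classes.

A sequence $(P_j)$ in $X(K)$ is \emph{generic} if each proper closed subset contains $P_j$ for only finitely many $j$. Every Zariski-dense set contains a generic sequence. Fix one, together with an ample divisor $H$ and a model over $K$, and write $h_j=h_H(P_j)$, so that $h_j\to\infty$. Taking limits along a nonprincipal ultrafilter, define
\[
h(M)=\lim\frac{h_M(P_j)}{h_j},\qquad t_v=\lim\frac{(\lambda_{E_k,v}(P_j))_k}{h_j},\qquad\nu_v=\nu_{t_v}\quad(v\in S).
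\]
The ratios are bounded. We have $t_v\in\Sigma$, because $\min_{k\in J}\lambda_{E_k,v}$ is bounded when $E_J=\emptyset$.

\begin{lemma}\label{limit}
The pair $((\nu_v)_{v\in S},h)$ is admissible on $X_{\kbar}$. Moreover:
\begin{enumerate}[\rm(a)]
\item $\lim\lambda_{s,v}(P_j)/h_j\ge\nu_v(s)$ for each nonzero section $s$ over $K$;
\item $\lim\lambda_{\Lambda,v}(P_j)/h_j=\nu_v(\Lambda)$ if the model resolves $\Lambda$;
\item $\kappa\le\lim\bigl(h_{K_{X'}}(P_j)+m_{E,S}(P_j)\bigr)/h_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{local}, and (b) is clear. Part (c) follows from \eqref{logdisc}, since the effective divisor $K_{X'/X}$ has proximity function at most its height, up to $O(1)$.

Let $V\subset H^0(X_{\kbar},M)$ have dimension $r\ge1$. For each $v$ choose a basis $s_{1,v},\dots,s_{r,v}$ adapted to $\nu_v$. Extending $K$ only divides each $t_v$ proportionally among the places above $v$, so we may assume that these bases are defined over $K$. Let $B$ be the base scheme of $V$ and $\phi$ the associated rational map. By Theorem \ref{subspace}, for large $j$,
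\[
\sum_{v\in S}\sum_k\lambda_{s_{k,v},v}(P_j)\le(r+\varepsilon)h_{\cO(1)}(\phi(P_j))+r\,h_B(P_j)+O(1)\le(r+\varepsilon)h_M(P_j)+O(1).
\]
By (a), this gives $\mu(V)\le h(M)$.
\end{proof}

Inequality \eqref{general} follows at once from (b) and $\sigma\ge0$.

\section{Beta constant and slope estimates}\label{sec:beta}

We first check that the combinations in the introduction are subordinate. The arguments are those of \cite{Aut11,RV20,HLX24}, and $X$ may be singular here.

\begin{lemma}\label{examples}
The following are subordinate to $A$:
\begin{enumerate}[\rm(a)]
\item $\beta(A,Y)Y$, for a nonempty closed subscheme $Y\neq X$;
\item $\sum\beta(A,D_i)D_i$, for nonzero effective Cartier divisors intersecting properly;
\item $\beta(A,D)D+(\beta(A,Y)-\beta(A,D))Y$, for a regular chain $D\supset Y\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A section of $\cO(mA)\otimes\cI_Y^p$ has valuation at least $p\,\nu(Y)$.

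(b) Keep only the $D_i$ that contain the center of $\nu$. For $u\ge0$, let $F(u)$ be the weight of $H^0(X,mA)$ for the filtration by the ideals $\sum_{b\cdot u\ge y}\cO(-\sum b_iD_i)$. This function is homogeneous, and it is concave by Autissier's theorem (\cite[\S3]{Aut11}, \cite[\S6]{RV20}). Taking $u_i=\nu(D_i)$ and writing $\mathbf e_i$ for the unit vectors, we get $\wt_\nu H^0(X,mA)\ge F(u)\ge\sum u_iF(\mathbf e_i)$.

(c) Choose a basis of $H^0(X,mA)$ adapted to the orders of vanishing along both $D$ and $Y$. Suppose that a basis element $s$ has orders $p$ and $p'\geq p$. Dividing $s$ by the $p$th power of the equation of $D$ leaves an element of $\cI_Y^{p'-p}$, by \cite[Lemma 2.9]{HLX24}. Hence $\nu(s)\ge p\,\nu(D)+(p'-p)\nu(Y)$. Now average over the basis.
\end{proof}

The next lemma translates slopes into the existence of polynomials. Let $V$ carry filtrations $(\nu_i)_{i\in I}$, let $z_i\in\Bbbk$ be distinct, and let $q>0$. Expanding at $z_i$, define on $V$-valued rational functions
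\[
\omega_i\Bigl(\sum_pu_p(z-z_i)^p\Bigr)=\min_p\bigl(p+q\,\nu_i(u_p)\bigr).
\]

\begin{lemma}\label{poly}
\begin{enumerate}[\rm(a)]
\item Let $B$ and $d$ be integers such that $B\ge q\,\nu_i(u)$ for all $i$ and all $u\neq0$, and
\[
d-|I|B+q\,\mu_{\min}(V)\ge|I|\dim V.
\]
Consider the elements of $V[z]$ of degree at most $d$ with $\omega_i\ge B$ for all $i$. Their values at any $z_0\in\Bbbk\setminus\{z_i\}$ span $V$.
\item Suppose that some elements of $V[z]$ have degree at most $d$, satisfy $\omega_i\ge B_i$ for all $i$, and have values spanning $V$ at some point. Then $\sum_iB_i\le d+q\,\mu(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditions define a vector bundle on $\bP^1$ whose global sections are these polynomials. If it is not globally generated, it has a nonzero map to $\cO(-1)$. Such a map is a $V^*$-valued rational function $\phi$ that is regular away from the $z_i$, vanishes to order at least $d+1$ at infinity, and satisfies $\omega_i(\phi)\ge-B-1$ for the dual filtrations.

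Let $V'\subset V^*$ be the span of the values of $\phi$, and let $r=\dim V'$. The Wronskian $\phi\wedge\phi'\wedge\dots\wedge\phi^{(r-1)}$ is a nonzero rational function with values in the line $\bigwedge^rV'$. Its order at infinity is at least $r(d+1)$. Computing in an adapted basis of $V'$, its order at $z_i$ is at least $-r(B+1)-q\wt_{\nu_i}V'-\binom r2$. The sum of these orders is at most $0$, and $\mu(V')\le-\mu_{\min}(V)$. Thus
\[
d-|I|B+q\,\mu_{\min}(V)\le|I|\frac{r+1}2-1,
\]
against the hypothesis.

(b) Choose $r=\dim V$ of the polynomials with nonzero determinant. The determinant has degree at most $rd$ and vanishes at $z_i$ to order at least $rB_i-q\wt_{\nu_i}V$.
\end{proof}

We now pass from beta constants to a fixed linear system.

\begin{proposition}\label{adjoint}
Write $L=K_X+NA$, where $N$ is a positive integer.
\begin{enumerate}[\rm(a)]
\item If $A$ is ample and $H^0(X,L)\ne0$, there is $C_1>0$ such that every admissible pair satisfies
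\[
\mu\bigl(H^0(X,L)\bigr)\ge h(L)-\kappa-C_1\sigma.
\]
\item If $A$ is big and $H$ is very ample, there are $N$ and $C_1>0$ with the following property. For every admissible pair and every $\varepsilon>0$, there are a subspace $V\subset H^0(X,L)$ and a nonzero $g\in H^0(X,L-H)$ such that $g\,H^0(X,H)\subset V$ and
\[
\mu(V)\ge h(L)-\kappa-C_1\sigma-\varepsilon.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A\sim_\bQ A_0+\Gamma$ with $A_0$ ample and $\Gamma$ effective, taking $\Gamma=0$ in case (a). A number $\theta\in(0,1)$, and in case (b) the integer $N$, will be chosen in Step 3, independently of the admissible pair.

\emph{Step 1: a large subspace of large slope.} Let $\varepsilon'>0$ and put $b=h(A)-(\sigma+\varepsilon')/\theta$. For large $m$, the space $R=H^0(X,mA)$ satisfies
\[
m(h(A)-\sigma-\varepsilon')\le\mu(R)\le\mu_{\max}(R)\le m\,h(A).
\]
Let $U\subset R$ be the step of the Harder--Narasimhan filtration formed by the slopes that are at least $mb$. Averaging the slopes gives
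\[
\dim R/U\le\theta\dim R,\qquad\mu_{\min}(U)\ge mb.
\]
For a rational number $0<N'<N$, define
\[
\cJ_0=\cJ\Bigl(\frac{N'}m|U|+(N-N')\Gamma\Bigr),\qquad V=H^0(X,\cO(L)\otimes\cJ_0).
\]

\emph{Step 2: the slope of $V$.} We claim that if $V\ne0$, then
\begin{equation}\label{step2}
\mu(V)\ge N'b-\sum_ia(\nu_i).
\end{equation}
Let $q>0$, let $B$ be a large integer, and put $d=\lceil|I|B-qmb+|I|\dim U\rceil$. Let $\mathcal U\subset U[z]$ be the space of polynomials in Lemma \ref{poly}(a). It is a linear system in $|mA+dF|$ on $W=X\times\bP^1$, where $F=X\times\{\infty\}$. Each $\omega_i$ is a valuation on $W$, with log discrepancy $1+q\,a(\nu_i)$. Set
\[
\cJ=\cJ\Bigl(\frac{N'}m|\mathcal U|+(N-N')\,\Gamma\times\bP^1\Bigr).
\]
By Lemma \ref{poly}(a), the base ideal of $\mathcal U$ over $\mathbb A^1\setminus\{z_i\}$ is the pullback of the base ideal of $U$. So there $\cJ$ is the pullback of $\cJ_0$, by (M3).

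Put $d'=\lfloor N'd/m\rfloor$. Since $K_W=K_X-2F$ and $(N-N')A_0+(d'+1-N'd/m)F$ is ample, (M1) gives
\[
H^1\bigl(W,\cO(L+(d'-1)F)\otimes\cJ\bigr)=0.
\]
Hence, for each $z_0\in\Bbbk\setminus\{z_i\}$, restriction to $X\times\{z_0\}$ maps $H^0(W,\cO(L+d'F)\otimes\cJ)$ onto $V$. These sections are therefore elements of $V[z]$ of degree at most $d'$ whose values span $V$. By (M4) they satisfy $\omega_i\ge N'B/m-1-q\,a(\nu_i)$. Lemma \ref{poly}(b) now gives
\[
\frac{N'}m|I|B-|I|-q\sum_ia(\nu_i)\le\frac{N'}m\bigl(|I|B-qmb+|I|\dim U+1\bigr)+q\,\mu(V).
\]
The terms in $B$ cancel, and $U$ and $V$ do not depend on $q$. Dividing by $q$ and letting $q\to\infty$ proves \eqref{step2}.

We have $h(L)-\kappa=Nh(A)-\sum a(\nu_i)$. So as $\varepsilon'\to0$ and $N'\to N$, the right side of \eqref{step2} tends to $h(L)-\kappa-C_1\sigma$, where $C_1=N/\theta$. It remains to show that $V$ is as large as claimed.

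\emph{Step 3: the size of $V$.} In case (a), choose $0<\gamma<1/N$ such that, for all large $m$, the system $|mA|$ separates $\lfloor\gamma m\rfloor$-jets at every point. Take $\theta<\gamma^n/A^n$. If $U$ had multiplicity at least $\gamma m$ at some point, then $\dim R/U\ge(\gamma m)^n/n!$, which is impossible for large $m$. By (M2), $\cJ_0=\cO_X$ and $V=H^0(X,L)$.

In case (b), take $\theta=1/2$, so that $\dim U\ge c_0m^n$ for large $m$, with $c_0>0$ fixed. Let $\rho\colon\tilde X\to X$ be a log resolution of $|U|$ and $\Gamma$. Let $M$ and $B_U$ be the moving and fixed parts of $\rho^*|U|$. Then $V=H^0(\tilde X,K_{\tilde X}+\lceil\Delta\rceil)$, where
\[
\Delta=N\rho^*A-\frac{N'}mB_U-(N-N')\rho^*\Gamma\sim_\bQ\frac{N'}mM+(N-N')\rho^*A_0.
\]
Vanishing to order $p$ along a general member of $|H|$ imposes at most $C_0pm^{n-1}$ conditions on $R$, with $C_0$ fixed. Hence $M-\lceil\gamma m\rceil\rho^*H$ is effective for $\gamma=c_0/(2C_0)$ and large $m$. Choose $N>(n+1)/\gamma$. For $N'$ close to $N$, the divisor $Q=\lceil\Delta\rceil-(n+1)\rho^*H$ is then big.

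Write $Q$ as the sum of an ample and an effective $\bQ$-divisor, and let $\cJ_1$ be the multiplier ideal of the latter. The sheaf $\mathcal F=\cO(K_{\tilde X}+Q+n\rho^*H)\otimes\cJ_1$ has $H^i(\mathcal F(-i\rho^*H))=0$ for $1\le i\le n$, by (M1). The Koszul complex of $n$ general members of $|\rho^*H|$ shows that $H^0(\mathcal F)$ surjects onto the sections of $\mathcal F$ over their nonempty finite intersection. So $K_{\tilde X}+\lceil\Delta\rceil-\rho^*H$ has a nonzero section $g$, and $g\,H^0(X,H)\subset V$.
\end{proof}

The last estimate of this section is linear algebra. A real grading of $V$ whose degrees generate the group $\Xi\subset\bR$ gives an action on $V$ of the torus $\Hom(\Xi,\Gm)$. This torus preserves the line through each homogeneous tensor. It acts by scalars only if $V$ is concentrated in one degree.

\begin{lemma}\label{split}
Let $V$ have dimension $r$ and carry filtrations $(\nu_i)_{i\in I}$. Let $w\ge1$ and $0\ne x\in V^{\otimes w}$. Suppose that, for some real numbers $\tau$ and $\eta$,
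\[
\mu_{\max}(V)\le\tau,\qquad\mu(V)\ge\tau-\eta,\qquad\sum_i\nu_i(x)\ge w\tau-\eta.
\]
\begin{enumerate}[\rm(a)]
\item If $\eta=0$, each $\nu_i$ is induced by a real grading of $V$ for which $x$ is homogeneous.
\item If every torus in $\mathrm{GL}(V)$ preserving the line $\Bbbk x$ consists of scalars, then $\sum_i\width_{\nu_i}V\le C\eta$, where $C$ depends only on $r$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\End V$ act on $V^{\otimes w}$ by derivations. Let $\mathfrak g$ and $T$ be the kernel and image of $\xi\mapsto\xi x$. A filtration $\nu$ on $V$ gives $T$ a subspace filtration $\nu$ and a quotient filtration $\nu'$, and $\nu\ge\nu'+\nu(x)$ on $T$. Since $\End V$ has weight $0$, we have $\wt_{\nu'}T=-\wt_\nu\mathfrak g$. Therefore
\[
\Phi(\nu):=\wt_\nu T+\wt_\nu\mathfrak g-\nu(x)\dim T\ge0,
\]
with equality exactly when $\nu=\nu'+\nu(x)$ on $T$.

The hypotheses give $\eta\ge0$ and $\mu_{\min}(V)\ge\tau-r\eta$. By \eqref{tensor}, $\mu_{\max}(\End V)\le r\eta$ and $\mu(T)\le w\tau$. Summing over $i$,
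\begin{equation}\label{Phi}
\sum_i\Phi(\nu_i)\le\eta\dim T+r\eta\dim\mathfrak g\le r^3\eta.
\end{equation}

Suppose that $\Phi(\nu)=0$. Take an adapted basis $e_k$, and put $u_k=\nu(e_k)$. Choose a $\bQ$-linear map $\psi\colon\bR\to\bQ$ that is injective on the finite set of $w$-fold sums of the $u_k$. Define $\xi e_k=\psi(u_k-\nu(x)/w)e_k$. Then $\xi$ kills the component of $x$ of lowest degree, so $\nu(\xi x)>\nu(x)$. As $\Phi(\nu)=0$, there is $\xi'\in\End V$ with $\nu(\xi')>0$ and $\xi'x=\xi x$.

The operator $\xi-\xi'$ preserves the filtration and acts on its graded pieces by distinct scalars. So it is diagonalizable, and its eigenspaces form a real grading that induces $\nu$. It acts on tensors of degree $y$ by $\psi(y-\nu(x))$, and it kills $x$. By the choice of $\psi$, the tensor $x$ is homogeneous. Together with \eqref{Phi}, this proves (a).

For (b), fix a basis of $V$ and regard $\Phi$ as a function of the weight vector $u\in\bR^r$. Each of its three terms is a multiple of a minimum of linear forms. These forms are determined by which coordinates of $x$, and of the Pl\"ucker vectors of $T$ and $\mathfrak g$, are nonzero. So for given $r$ and $w$ only finitely many functions occur as $x$ and the basis vary. Each is continuous, positively homogeneous, and unchanged on adding a constant to all $u_k$. Under the hypothesis of (b), we have just shown that $\Phi(u)>0$ for nonconstant $u$. By compactness, $\width_\nu V\le C'\Phi(\nu)$ for all $\nu$, where $C'=C'(r,w)$. Now use \eqref{Phi}.
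\end{proof}

\section{Main Result and Some Consequences}\label{sec:main}

The Main Theorem comes from the following geometric statement.

\begin{proposition}\label{geometric}
Suppose that $(X,A)$ satisfies {\rm(H)}, and let $H$ be very ample. There are $C_1,C_2>0$ such that every admissible pair satisfies
\[
h(H)\le C_2(\kappa+C_1\sigma).
\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. In the first case of (H), choose $N$ so that $L=K_X+NA$ is very ample and $L-H$ has a nonzero section $g$, and put $V=H^0(X,L)$. In the second case, take $L$, $V$, and $g$ from Proposition \ref{adjoint}(b). With $\tau=h(L)$ and $\eta=\kappa+C_1\sigma+\varepsilon$, both cases give
\[
\tau-\eta\le\mu(V)\le\mu_{\max}(V)\le\tau.
\]

Let $X_V$ be the closed image of the rational map defined by $V$. It is isomorphic to $X$ in the first case and birational to $X$ in the second. A variety with a nontrivial action of $\Gm$ is birationally ruled \cite{Mat63}, so in neither case does $X_V$ have such an action. It is a birational linear projection of the image of $|L|$, so its degree is at most some integer $e$ independent of $V$. Hence $X_V$ is cut out as a set by
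\[
I_e=\ker\bigl(\Sym^eV\to H^0(X,eL)\bigr),
\]
and $I_e\ne0$ because $X_V$ is not a projective space. Let $x$ be the Pl\"ucker vector of $I_e$, viewed in $V^{\otimes w}$ with $w=e\dim I_e$. A torus that preserves $\Bbbk x$ preserves $X_V$, and so acts trivially on it. Since $X_V$ is irreducible and lies in no hyperplane, the torus consists of scalars.

Multiplication $\Sym^eV\to H^0(X,eL)$ does not lower any $\nu_i$. By admissibility, $\mu(\Sym^eV/I_e)\le e\tau$. Also $\mu(\Sym^eV)=e\mu(V)\ge e(\tau-\eta)$. Additivity of weights gives
\begin{equation}\label{ideal}
\sum_i\nu_i(x)=\sum_i\wt_{\nu_i}I_e\ge w\tau-e\eta\dim\Sym^eV.
\end{equation}
As $\dim V$ and $w$ are bounded, Lemma \ref{split}(b) yields $\sum_i\width_{\nu_i}V\le C\eta$, with $C$ independent of the pair and of $\varepsilon$.

Some section of $H$ does not vanish at the center of $\nu_i$. So the least value of $\nu_i$ on $V$ is at most $\nu_i(g)$. Applying admissibility to the line $\Bbbk g$, we get
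\[
h(L)-\eta\le\mu(V)\le\sum_i\nu_i(g)+C\eta\le h(L-H)+C\eta.
\]
Thus $h(H)\le(C+1)\eta$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $H$ very ample with $H-A$ effective, and take $C_1,C_2$ from Proposition \ref{geometric} for $X_{\kbar}$. Put $c=1/C_1$ and $\delta=1/(2C_1C_2)$. For an admissible pair with $h(H)=1$ we have $h(A)\le1$ and $\sigma+c\kappa\ge2\delta$. Hence
\begin{equation}\label{margin}
\sum_i\beta(A,\nu_i)\le(1-\delta)h(A)+c\kappa-\delta.
\end{equation}
If the points violating \eqref{mainineq} were Zariski dense, they would contain a generic sequence. By Lemma \ref{limit} and subordination, the associated pair would satisfy
\[
\sum_v\beta(A,\nu_v)\ge\sum_v\nu_v(\Lambda_v)\ge(1-\delta)h(A)+c\kappa,
\]
which contradicts \eqref{margin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Take $H$, $c$, and $\delta$ as above, and suppose that the inequality fails on a set of radii of infinite measure. Take limits along an ultrafilter that contains this set and the complement of every set of finite measure. Put $h(M)=\lim T_{f,M}/T_{f,H}$.

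Replacing each $\lambda_{E_k}$ by $\max(\lambda_{E_k}-C,0)$ for a large $C$, we may assume that $\lambda=(\lambda_{E_k})_k$ takes values in $\Sigma$. Fix $\varepsilon>0$. For nonzero $t\in\Sigma$, round each coordinate of $t/|t|$ down to a multiple of $\varepsilon$. This gives one of finitely many vectors $u_i\in\Sigma$. Let $\Theta_i(r)$ be the set of angles at which $\lambda(f(re^{i\theta}))$ gives $u_i$, and put
\[
t_i=u_i\cdot\lim\frac1{T_{f,H}(r)}\int_{\Theta_i(r)}|\lambda\circ f|\,\frac{d\theta}{2\pi},\qquad\nu_i=\nu_{t_i}.
\]
On $\Theta_i(r)$, Lemma \ref{local} gives $\lambda_s\ge|\lambda|\,\nu_{u_i}(s)+O(1)$.

We use Cartan's theorem in the form of \cite{Voj97}. For a linearly nondegenerate curve in $\bP^{p}$ and finitely many bases of linear forms, it bounds the mean of the largest sum of Weil functions over a basis by $(p+1+o(1))$ times the characteristic, outside a set of finite measure. With this in place of Theorem \ref{subspace}, the proof of Lemma \ref{limit} shows that $((\nu_i),h)$ is admissible. Since we rounded down, $\kappa\le\lim(T_{f,K_{X'}}+m_f(r,E))/T_{f,H}$.

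On $\Theta_i(r)$ we also have $\max_k\lambda_{\Lambda_k}\le|\lambda|(\beta(A,\nu_{u_i})+O(\varepsilon))+O(1)$. So the assumed failure gives
\[
\sum_i\beta(A,\nu_i)+O(\varepsilon)\ge(1-\delta)h(A)+c\kappa.
\]
For small $\varepsilon$ this contradicts \eqref{margin}.
\end{proof}

\begin{corollary}\label{gap}
Assume {\rm(V)}, and suppose that $(X,A)$ satisfies {\rm(H)}. There is $\delta>0$, depending only on $(X_{\kbar},A)$, such that $1+\varepsilon$ may be replaced by $1-\delta$ in \eqref{general}, and in particular in Theorems \ref{RV} and \ref{HLX}.
\end{corollary}

\begin{proof}
Extend $K$ so that a model resolving the $\Lambda_v$ exists. Apply Theorem \ref{main}, and then (V) with $\varepsilon=\delta/(2c)$. This gives the assertion with $\delta/2$.
\end{proof}

\begin{remark}
The corollary also holds for a big Cartier divisor on a singular variety that is not birationally ruled. Indeed, passing to a resolution enlarges the spaces of sections without changing the volume, so subordinate combinations stay subordinate.
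\end{remark}

When $X$ does carry torus actions, the same argument describes the valuations at which equality can occur.

\begin{proposition}\label{equality}
Let $A$ be ample, let $L=K_X+NA$ be very ample with $N\ge1$, and put $V=H^0(X,L)$. Consider an admissible pair with $\sigma=0$ and $\kappa\le0$. Then $\mu(V)=h(L)$. If $V'\subset V$ is a nonzero subspace with $\mu(V')\ge h(L)$, then each $\nu_i$ is induced on $V$ by a real grading whose torus preserves both $X$ and $V'$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{adjoint}(a) and admissibility. Choose $e$ so that $I_e$ cuts out $X$. Let $x$ be the tensor product of the Pl\"ucker vectors of $I_e$ and $V'$, omitting the first if $I_e=0$. The computation \eqref{ideal} did not use (H), so Lemma \ref{split}(a) applies to $x$ with $\tau=h(L)$. If a tensor product of nonzero vectors is homogeneous, so is each factor. Hence the torus preserves $I_e$ and $V'$.
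\end{proof}

\section{Applications}\label{sec:app}

We first show that an action of $\Gm$ makes the Ru--Vojta inequality sharp. We then turn to numerically parallel divisors and to integral points.

\subsection{Sharpness and Actions of $\Gm$}

\begin{proof}[Proof of Theorem \ref{iff}]
Corollary \ref{gap} shows that (a) implies (b), and Lemma \ref{examples}(a) shows that (b) implies (c).

Suppose that (a) fails. Extend $K$ and replace $A$ by a multiple, so that the action is defined over $K$ and $A$ is very ample and linearized, with section ring generated in degree one. Choose coordinates $s_1,\dots,s_r\in H^0(X,A)$ that $z\in\Gm$ multiplies by $z^{w_1},\dots,z^{w_r}$, where $0=\min w_k<\max w_k=e$. Let $p=e!$, and define closed subschemes
\[
Y_+=\{s_k^{p/w_k}=0\ \text{ for } w_k>0\},\qquad Y_-=\{s_k^{p/(e-w_k)}=0\ \text{ for } w_k<e\}.
\]
They are nonempty, since they contain the two limit points of a general orbit.

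A monomial of degree $m$ and weight $w$ vanishes to order at least $w/p-r$ along $Y_+$, and to order at least $(me-w)/p-r$ along $Y_-$. As $H^0(X,mA)$ has a basis of monomials,
\[
\beta(A,Y_+)+\beta(A,Y_-)\ge e/p.
\]
Let $S$ consist of the places above $2$ and $\infty$. Put $Y_v=Y_+$ for $v\mid2$ and $Y_v=Y_-$ for $v\mid\infty$.

Given a proper closed subset $Z$, choose $Q\in X(K)\setminus Z$ with no zero coordinate, and let $P_j$ be its translate by $2^j\in\Gm(K)$. Only finitely many $P_j$ lie in $Z$. Up to terms bounded in $j$, we have $h_A(P_j)=ej\log2$ and
\[
\sum_{v\mid2}\lambda_{Y_+,v}(P_j)=\sum_{v\mid\infty}\lambda_{Y_-,v}(P_j)=pj\log2.
\]
So $\sum_{v\in S}\beta(A,Y_v)\lambda_{Y_v,v}(P_j)\ge h_A(P_j)+O(1)$, and (c) fails.
\end{proof}

\subsection{Numerically Parallel Divisors}

If $A$ is ample and $D_i\equiv d_iA$, then $\beta(A,D_i)=1/((n+1)d_i)$ (see \cite[\S\S1, 3]{HLX24}). On a nonsingular variety, divisors in general position intersect properly. So Corollary \ref{gap} lowers the constant $n+1$ of Evertse and Ferretti \cite{EF08}, uniformly in the number, the degrees, and the singularities of the divisors.

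\begin{corollary}
Assume {\rm(V)}. Let $A$ be ample, and suppose that $X_{\kbar}$ has no nontrivial action of $\Gm$. There is $\delta>0$, depending only on $(X_{\kbar},A)$, such that for every $S$ and all effective divisors $D_1,\dots,D_q$ in general position with $D_i\equiv d_iA$ and $d_i>0$, we have generically
\[
\sum_{i=1}^q\frac{m_{D_i,S}(P)}{d_i}\le(n+1-\delta)h_A(P).
\]
\end{corollary}

\subsection{Integral Points in the Borderline Case}

Let $S$ contain the archimedean places. A set of points of $X\setminus D$ is $(D,S)$-integral if $m_{D,S}=h_D+O(1)$ on it. For ample $D$, this means that each regular function on $X\setminus D$ takes values with bounded denominator in $\cO_{K,S}$.

\begin{proof}[Proof of Theorem \ref{torus}]
The example in the statement is subordinate by Lemma \ref{examples}(b). A split torus has dense $S$-integral points when $|S|\ge2$. Conversely, let $\mathcal R$ be a Zariski-dense set of $(D,S)$-integral points.

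Take $A=D$. Choose $N\geq2$ so that $L=K_X+ND$ and $L-D$ are very ample, and put $V=H^0(X,L)$. Let $G$ be the identity component of the subgroup of $\mathrm{GL}(V)$ that preserves $X$ and $D$.

\emph{Step 1: $G$ is a torus.} Otherwise $G_{\kbar}$ contains $\mathbb G_a$, which acts nontrivially on $X$. Let $e>0$ be the degree of $D$ on the general orbit map $\bP^1\to X$, and let $\nu$ be the order of vanishing at $\infty$ along the general orbit. This is the restriction of a divisorial valuation on $\bP^1\times X$, so it is a valuation in our sense \cite[Lemma 4.1]{BHJ17}. The general orbit avoids $D$, so $\nu(D)=e$. Every nonzero $s\in H^0(X,mD)$ has $\nu(s)\le me$.

For large $m$ choose $s_0\in H^0(X,mD)$ with $\nu(s_0)=0$. The subspace $s_0H^0(X,mD)$ of $H^0(X,2mD)$ has relative dimension tending to $2^{-n}$, and $\nu\le me$ on its nonzero elements. Hence $\beta(D,\nu)\le(1-2^{-n-1})e<\nu(D)$, against subordination.

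Enlarge $K$ and $S$ so that $|S|\ge2$, some model over $K$ resolves $D$, and $G$ acts on a $K$-basis $s_1,\dots,s_r$ of $V$ by characters $\chi_1,\dots,\chi_r$. The group $G_S$ of elements on which all characters take $S$-unit values is Zariski dense in $G$. The coordinate ring of $X\setminus D$ is generated by eigenfunctions of $G$, so $G_S\mathcal R$ is again a set of integral points.

\emph{Step 2: reduction of heights.} Let $(P_j)$ be any generic sequence in $G_S\mathcal R$, and put $h_j=h_L(P_j)$. We claim that along a subsequence there are $g_j\in G_S$ with $h_L(g_jP_j)=o(h_j)$.

Form the admissible pair of Lemma \ref{limit}, with $H=L$. Integrality and subordination give
\[
h(D)=\sum_v\nu_v(D)\le\sum_v\beta(D,\nu_v)\le h(D),
\]
so $\sigma=0$. By (V), $\kappa\le0$. Let $V'\subset V$ consist of the sections vanishing on $D$. Proposition \ref{adjoint}(a), applied to $L-D$, gives
\[
\mu(V')=\sum_v\nu_v(D)+\mu\bigl(H^0(X,L-D)\bigr)\ge h(L)=1.
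\]
The base scheme of $V'$ is $D$, so the tori of Proposition \ref{equality} map into $G$. Thus there are real cocharacters $\xi_v$ of $G$ with $\nu_v(s_k)=\langle\chi_k,\xi_v\rangle$, and the basis $(s_k)$ is adapted to every $\nu_v$.

Each sum $\sum_v\nu_v(s_k)$ is at most $1$, and the average of these sums is $\mu(V)=1$. So all of them equal $1$, and $\xi_0=\sum_v\xi_v$ is the scalar cocharacter. The local heights of $s_k$ add up to $h_j+O(1)$. By Lemma \ref{limit}(a), along a subsequence,
\[
\lambda_{s_k,v}(P_j)=\langle\chi_k,\xi_v\rangle h_j+o(h_j)\quad(v\in S),\qquad\sum_{v\notin S}\lambda_{s_k,v}(P_j)=o(h_j).
\]
Dirichlet's unit theorem provides $g_j\in G_S$ with
\[
\log\|\chi_k(g_j)\|_v=\bigl\langle\chi_k,\xi_v-\xi_0/|S|\bigr\rangle h_j+O(1)\qquad(v\in S).
\]
Let $g_j$ act by multiplying the $k$th coordinate by $\chi_k(g_j)$. Then every ratio of two coordinates of $g_jP_j$ has height $o(h_j)$, which proves the claim.

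\emph{Step 3: $G$ has a dense orbit.} Suppose not. Take a generic sequence in $\mathcal R$, and replace each term by a point $Q_j$ of least height in its $G_S$-orbit. A proper closed $G$-invariant subset contains $Q_j$ for only finitely many $j$. In particular no point occurs infinitely often, so $h_L(Q_j)\to\infty$.

For a proper closed subset $Z$, the set $\bigcap_{u\in G_S}u^{-1}Z$ is $G$-invariant, and it equals a finite subintersection. So for all large $j$ we have $uQ_j\notin Z$ for some $u$ in a finite set depending only on $Z$. There are countably many $Z$. A diagonal argument gives a subsequence and elements $u_j\in G_S$ such that $P_j=u_jQ_j$ is generic and $h_L(P_j)\le2h_L(Q_j)$. Step 2 now contradicts the minimality of $h_L(Q_j)$.

\emph{Step 4: $D$ contains the boundary.} We have shown that $X$ is a toric variety for $G/\Gm$ and that $D$ is invariant. Let $B$ be an invariant prime divisor. Let $\nu_+=\ord_B$ and $\nu_-$ be the valuations attached to the corresponding cocharacter and to its inverse, and let $e$ be the degree of $D$ on a general orbit of that cocharacter.

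The space $H^0(X,mD)$ has a basis of eigensections adapted to both valuations, and each satisfies $\nu_+(s)+\nu_-(s)=me$. Therefore
\[
\beta(D,\nu_+)+\beta(D,\nu_-)=e=\nu_+(D)+\nu_-(D).
\]
Subordination forces $\nu_+(D)=\beta(D,\nu_+)>0$, so $B$ is a component of $D$. Hence $X\setminus D$ is the open orbit.
\end{proof}

\begin{thebibliography}{SMT26}

\bibitem[Aut11]{Aut11}
P.~Autissier, \emph{Sur la non-densit\'e des points entiers}, Duke Math. J. \textbf{158} (2011), 13--27.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto, and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Cao19]{Cao19}
J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1137--1154.

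\bibitem[CZ04]{CZ04}
P.~Corvaja and U.~Zannier, \emph{On a general Thue's equation}, Amer. J. Math. \textbf{126} (2004), 1033--1055.

\bibitem[EF08]{EF08}
J.-H.~Evertse and R.~G.~Ferretti, \emph{A generalization of the Subspace Theorem with polynomials of higher degree}, Diophantine approximation, Dev. Math., vol.~16, Springer, 2008, 175--198.

\bibitem[Fuj18]{Fuj18}
K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[FW94]{FW94}
G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem[Gri20]{Gri20}
N.~Grieve, \emph{Divisorial instability and Vojta's main conjecture for $\bQ$-Fano varieties}, Asian J. Math. \textbf{24} (2020), 995--1006.

\bibitem[HLX24]{HLX24}
K.~Huang, A.~Levin, and Z.~Xiao, \emph{A new Diophantine approximation inequality on surfaces and its applications}, arXiv:2406.18879.

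\bibitem[HR22]{HR22}
Y.~He and M.~Ru, \emph{The stability threshold and Diophantine approximation}, Proc. Amer. Math. Soc. Ser. B \textbf{9} (2022), 241--253.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mat63]{Mat63}
H.~Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. \textbf{34} (1963), 151--155.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026, \url{https://github.com/openai/math}.

\bibitem[RV20]{RV20}
M.~Ru and P.~Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020), 957--991.

\bibitem[Saa72]{Saa72}
N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math., vol.~265, Springer, 1972.

\bibitem[Sch77]{Schl77}
H.~P.~Schlickewei, \emph{The $\mathfrak p$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. \textbf{29} (1977), 267--270.

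\bibitem[Sil87]{Sil87}
J.~H.~Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. \textbf{279} (1987), 193--216.

\bibitem[SMT26]{SMT26}
\emph{A sharp second main theorem for entire curves on surfaces}, preprint, arXiv:2612.40979.

\bibitem[Tia97]{Tia97}
G.~Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

\bibitem[Tot94]{Tot94}
B.~Totaro, \emph{Tensor products of semistables are semistable}, Geometry and analysis on complex manifolds, World Scientific, 1994, 242--250.

\bibitem[Voj87]{Voj87}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math., vol.~1239, Springer, 1987.

\bibitem[Voj97]{Voj97}
P.~Vojta, \emph{On Cartan's theorem and Cartan's conjecture}, Amer. J. Math. \textbf{119} (1997), 1--17.

\bibitem[WX25]{WX25}
J.~T.-Y.~Wang and Z.~Xiao, \emph{Hyperbolicity and GCD for $n+1$ divisors with non-empty intersection}, arXiv:2506.03534.

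\end{thebibliography}
\end{document}
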